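\documentclass[a4paper,11pt]{article}
\usepackage[a4paper,text={16cm,22.5cm},centering]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{defi}{Definition}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemm}[defi]{Lemma}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{coro}[defi]{Corollary}
\newcommand{\qed}{\hglue 0pt\hfill$\square$\par\medskip}
\newcommand{\pf}[1]{\smallskip\noindent\textbf{#1.}}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1.} \textit{#2}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\Pb}{\mathscr{C}}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\eosc}{ess~osc}

\title{Sharp conditions for uniqueness and homogenization of friction\\ under a nonconvex sliding indentor}
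\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A rigid indentor slides steadily along an elastic half-plane, with heterogeneous Coulomb friction. Ballard and Iurlano proved uniqueness and homogenization for convex indentors and Lipschitz friction coefficients, and conjectured an extension to nonconvex indentors and piecewise Lipschitz coefficients. We prove both properties for every Lipschitz indentor and every bounded measurable coefficient. For uniqueness, we find the exact Sobolev regularity that the indentor must have, in terms of the local oscillation of the coefficient. Homogenization holds for all indentors of bounded variation, without periodicity and with an explicit corrector. It fails in every class of indentors defined by a modulus of continuity weaker than the Lipschitz one.
\end{abstract}

\section{Introduction}

Coulomb's law ties the tangential traction to the normal one, and this coupling deprives elastic contact problems of a minimization principle. Since the work of Duvaut \& Lions \cite{DL}, their theory has mainly been a theory of existence (see \cite{EJK} and, for recent progress in two dimensions, \cite{BI2,BI3}). Much less is known about uniqueness and asymptotic behaviour.

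These questions become accessible for a rigid indentor sliding steadily along an elastic half-plane. For a constant friction coefficient, Ballard \cite{B1} showed that this problem is uniquely solvable. For a step function, he obtained existence and, in some cases, uniqueness \cite{B2}. The closest work to ours is that of Ballard \& Iurlano \cite{BI}. They proved existence for coefficients of bounded variation, and uniqueness for nondecreasing ones. For oscillating coefficients, they proved uniqueness and homogenization in two situations: a flat punch with a piecewise Lipschitz coefficient \cite[Proposition~1, Theorem~2]{BI}, and a \emph{convex} Lipschitz indentor with a \emph{Lipschitz} coefficient \cite[Corollary~18, Theorem~19]{BI}. In both, a periodic coefficient $\bar f$ is replaced in the limit by the constant:
\begin{equation}\label{eq:formula}
\bar f_{\rm eff}=\gamma^{-1}\tan\bigl\langle\arctan(\gamma\bar f)\bigr\rangle,\qquad \gamma:=\frac{1-2\nu}{2(1-\nu)},
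\end{equation}
where $\nu$ is the Poisson ratio and $\langle\cdot\rangle$ the mean value. They conjectured \cite[end of Section~2.1]{BI} that these results extend to nonconvex indentors with piecewise Lipschitz coefficients. To our knowledge, this has remained open.

We prove this conjecture, with no regularity at all on the coefficient, and we determine how rough the indentor may be.
\begin{enumerate}
\item The solution is unique for every Lipschitz indentor and every bounded measurable coefficient. More precisely, if the local oscillation of $\arctan(\gamma\bar f)$ is at most $\pi\delta$, uniqueness holds for all indentors in $W^{1,r}$ when $r(1-\delta)>1$, and can fail when $r(1-\delta)=1$. For nonnegative coefficients, the critical space is $H^1$.
\item Formula~\eqref{eq:formula} holds for every indentor of bounded variation and every bounded measurable periodic coefficient. Periodicity can be replaced by weak-* convergence of $\arctan(\gamma\bar f_n)$, which is also necessary wherever the limit pressure is positive.
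\item Formula~\eqref{eq:formula} is false in general for indentors whose modulus of continuity is weaker than Lipschitz, however slightly, even if the coefficient is smooth. In particular, it is false in the energy space $H^{1/2}$.
\end{enumerate}

Two difficulties have to be dealt with.
\begin{itemize}
\item The monotone reformulation of \cite{BI} requires the contact zone to be an interval, whereas it may now have infinitely many components. We compare cumulative pressures instead, a device also used for dislocation densities \cite{BKM}. Their difference nearly solves an equation involving the half-Laplacian, a drift due to friction, and a diffusion which encodes unilateral contact and on which we have no control. The key fact is that the invariant density of this equation satisfies a bound independent of the diffusion. Without diffusion, this density is the weight used in \cite{BI}, and also the stationary density of obliquely reflected Brownian motion \cite{BCMR}. Bounds on adjoint solutions play a similar role for elliptic equations in \cite{FS}.
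\item The friction coefficient and the pressure both converge only weakly. We show that the slope of the deformed boundary converges almost everywhere. We then read the boundary equation as a family of inequalities on the \emph{argument} of the Cauchy transform of the pressure, and these pass to weak limits. The use of this argument goes back to Aronszajn \& Donoghue \cite{AD}, and weak-* convergence of an angle is also the natural topology in \cite{BCMR}.
\end{itemize}

Section~\ref{sec:results} sets up the problem and states the results on well-posedness (Section~\ref{sec:wp}) and homogenization (Section~\ref{sec:hom}). They are proved in Section~\ref{sec:proofs}. The classical facts of harmonic analysis and potential theory that we use are collected in the Appendix.

\section{Setting of the problem and statement of results}\label{sec:results}

\subsection{The contact problem}

Let $I:=[-1,1]$ and $\Pi^+:=\{z\in\mathbb{C}:\Im z>0\}$. We write:
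\[
\Hi p(x):=\frac1\pi\,{\rm pv}\!\!\int\frac{\dd p(s)}{s-x},\qquad
\Phi_p(z):=\frac1\pi\int\frac{\dd p(s)}{s-z},\qquad
U_p(x):=\frac1\pi\int\log|x-s|\dd p(s),
\]
so that $U_p'=-\Hi p$. Functions and measures on $I$ are extended by zero in these formulae.

We use the model and the units of \cite[Section~2.1]{BI}. The data are the shape $g$ of the indentor, the total normal force $P>0$ and the scaled friction coefficient $f=\gamma\bar f$, which is allowed to change sign. The unknowns are the normal displacement $u$ and the pressure $p$ (denoted there by $-t$). They must satisfy, on $I$:
\begin{equation}\label{eq:formal}
u'=-(\Hi p+fp),\qquad p\ge0,\qquad u\le g,\qquad (u-g)\,p=0,\qquad \int_Ip=P.
\end{equation}
The total tangential force is $\int_Ifp$. Under a rough indentor, the pressure may be a singular measure, and we therefore integrate the first equation.

\begin{defi}
A \emph{profile} is a function $g:I\to\R$ which has finite one-sided limits at every point and is equal there to the smaller of them. Let $g$ be a profile, $f$ a bounded Borel function on $I$, and $P>0$. A \emph{solution of problem $\Pb(f,g,P)$} is a pair $(p,u)$, where $p$ is a nonnegative measure on $I$ of mass $P$ and, for some $c\in\R$:
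\begin{equation}\label{eq:u}
u(x)=U_p(x)-\int_{[-1,x]}f\dd p+c\qquad(x\in I),
\end{equation}
such that $u\le g$ on $I$ and $u=g$ on $\supp p$.
\end{defi}

Profiles are bounded and lower semicontinuous. Continuous functions are profiles, and every $BV$ function has a representative which is a profile. For continuous $g$, every solution of \eqref{eq:formal} in $\cup_{\sigma>1}L^\sigma\times\cup_{\sigma>1}W^{1,\sigma}$, which is the class used in \cite{BI} for uniqueness and homogenization, is a solution in the above sense.

Throughout, $K$ is a bound for $|f|$, and we set:
\[
\theta:=\arctan f,\qquad \beta:=\frac1\pi\arctan K<\frac12,\qquad
t_0[f](x):=\frac{e^{\Hi\theta(x)}\cos\theta(x)}{\pi\sqrt{1-x^2}}.
\]
By \cite[Proposition~11]{BI}, the function $t_0=t_0[f]$ belongs to $L^\sigma(I)$ for some $\sigma>1$, has mass $1$ and satisfies $\Hi t_0+ft_0=0$ a.e.\ in $I$. It is the pressure under a flat punch.

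\subsection{Existence, regularity and uniqueness}\label{sec:wp}

\begin{theo}\label{th:exist}
Let $g$ be a profile of bounded variation. For every bounded Borel $f$ and every $P>0$, problem $\Pb(f,g,P)$ has a solution. Every solution belongs to $L^1(I)\times W^{1,1}(I)$ and satisfies \eqref{eq:formal} almost everywhere. If $g\in W^{1,r}(I)$, $1\le r\le\infty$, then $\|u'\|_{L^r}\le\|g'\|_{L^r}$. If $g$ is Lipschitz, then $p\in L^\sigma(I)$ for all $\sigma<(1/2+\beta)^{-1}$.
\end{theo}

The last range is optimal, since $t_0[K]$ behaves like $(1+x)^{-1/2-\beta}$ at $-1$. Uniqueness is governed by the largest local oscillation of $\theta$:
\[
\delta(f):=\frac1\pi\,\sup_{-1<x<1}\ \lim_{\rho\to0+}\ \eosc_{]x-\rho,x+\rho[}\theta\ \le\ 2\beta\ <\ 1 .
\]

\begin{theo}\label{th:uniq}
Let $P>0$.
\begin{itemize}
\item[(i)] If $f$ is bounded and $g\in W^{1,r}(I)$ with $r\,(1-\delta(f))>1$, then problem $\Pb(f,g,P)$ has exactly one solution. This applies to every bounded $f$ if $g$ is Lipschitz, and to every bounded $f\ge0$ if $g\in H^1(I)$.
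\item[(ii)] Let $\delta\in[0,1[$ and $r=1/(1-\delta)$. There exist $f\in BV(I)$ with $\delta(f)=\delta$, and $g\in W^{1,r}(I)$, such that problem $\Pb(f,g,P)$ has a solution with $\supp p=[-1,0]$ and another one with $\supp p=[0,1]$. If $\delta<1/2$, then $f$ can be taken positive.
\end{itemize}
\end{theo}

By (ii), neither `Lipschitz' nor `$H^1$' can be replaced in the last sentence of (i) by a larger space $W^{1,r}$. The case $\delta=0$ shows that uniqueness can fail with $f$ continuous and $g$ absolutely continuous. For Lipschitz $f$, on the other hand, the indentor needs no regularity.

\begin{prop}\label{pr:lip}
If $f$ is Lipschitz, problem $\Pb(f,g,P)$ has exactly one solution for every profile $g$ and every $P>0$.
\end{prop}

\subsection{Homogenization and its range of validity}\label{sec:hom}

\begin{theo}\label{th:homog}
Let $g$ be a profile of bounded variation and $P>0$. Let $f_n$ and $f$ be Borel functions bounded by $K$, such that:
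\begin{equation}\label{eq:weak}
\arctan f_n\rightharpoonup\arctan f\qquad\text{weakly-* in }L^\infty(I),
\end{equation}
and let $(p_n,u_n)$ be any solution of $\Pb(f_n,g,P)$. Then every subsequence has a further subsequence along which, for some solution $(p,u)$ of $\Pb(f,g,P)$:
\begin{itemize}
\item[(i)] $p_n\rightharpoonup p$ and $f_np_n\rightharpoonup fp$ weakly in $L^1(I)$,
\item[(ii)] $u_n\to u$ uniformly and $u_n'\to u'$ in measure,
\item[(iii)] $p_n/t_0[f_n]\to p/t_0[f]$ in measure.
\end{itemize}
If $g\in W^{1,r}(I)$, $1\le r<\infty$, then $u_n\to u$ strongly in $W^{1,r}(I)$. If $g$ is Lipschitz, then {\rm(i)} holds in $L^\sigma(I)$ for all $\sigma\in\left]1,(1/2+\beta)^{-1}\right[$.

Assertions {\rm(i)--(iii)} remain true if $(p_n,u_n)$ solves $\Pb(f_n,g+h_n,P_n)$, where $h_n\to0$ in $W^{1,1}(I)$ and $P_n\to P$.
\end{theo}

Assertion (iii) is a corrector result: under any such indentor, the pressure oscillates as it does under the flat punch.

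Condition \eqref{eq:weak} is the exact one. Indeed, every bounded sequence $(f_n)$ has a subsequence satisfying \eqref{eq:weak} for some limit. Hence, if (i) holds for some $p$ and $f$, the theorem shows that $\arctan f_n\rightharpoonup\arctan f$ on $\{p>0\}$.

When the limit problem has a unique solution, the whole sequence converges. Since rescaled periodic functions converge weakly-* to their mean, Theorem~\ref{th:homog} and Proposition~\ref{pr:lip} give the following statement. Together with Theorem~\ref{th:uniq}(i), it contains the conjecture of \cite{BI}.

\begin{coro}\label{co:per}
Let $F$ be a bounded $2$-periodic Borel function, $f_n(x):=F(nx)$ and $f_{\rm eff}:=\tan\langle\arctan F\rangle$. Let $g$ be a profile of bounded variation. Then any sequence of solutions of $\Pb(f_n,g,P)$ converges, in the sense of Theorem~\ref{th:homog}, to the unique solution of $\Pb(f_{\rm eff},g,P)$. In particular, $\int_If_np_n\to f_{\rm eff}P$.
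\end{coro}

The effective law is also insensitive to regular perturbations of the Green function, such as those caused by a distant boundary.

\begin{coro}\label{co:body}
Let $R_1,R_2$ and their derivatives in $x$ be continuous on $I\times I$. Replace the constant $c$ in \eqref{eq:u} by:
\[
k(x):=\int_I\bigl(R_1(x,s)+R_2(x,s)f(s)\bigr)\dd p(s).
\]
Let $g,f_n,f$ be as in Theorem~\ref{th:homog}, and let $(p_n,u_n)$ solve the modified problem with coefficient $f_n$, with $p_n(I)\to P>0$. Then a subsequence satisfies {\rm(i)} and {\rm(iii)}, and $u_n\to u$ uniformly, where $(p,u)$ solves the modified problem with coefficient $f$.
\end{coro}

\pf{Proof} The corresponding functions $k_n$ are relatively compact in $C^1(I)$, so we may assume that they converge to some $k$. The pair $(p_n,u_n-k_n)$ solves $\Pb(f_n,g-k_n,p_n(I))$. Theorem~\ref{th:homog} applies with the profile $g-k$, and (i) identifies $k$. \qed

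The last result shows that the assumption on $g$ cannot be replaced by any modulus of continuity weaker than the Lipschitz one.

\begin{theo}\label{th:fail}
Let $F\ge0$ be Lipschitz and $2$-periodic, vanishing on some interval but not identically, so that $f_{\rm eff}>0$. Let $\varpi:\left]0,2\right]\to\left]0,\infty\right[$ be nondecreasing, with $\varpi(\rho)/\rho\to\infty$ as $\rho\to0$, and let $P>0$. There exist a continuous profile satisfying $|g(x)-g(y)|\le C\varpi(|x-y|)$ and integers $n_k\to\infty$ with the following property. The unique solution of $\Pb(f_{n_k},g,P)$ is independent of $k$, has zero tangential force, and its pressure is not that of $\Pb(f_{\rm eff},g,P)$.
\end{theo}

With $\varpi(\rho)=\rho\log(2e/\rho)$, the profile belongs to $C^{0,\alpha}(I)$ for all $\alpha<1$, and hence to $H^{1/2}(-1,1)$.

\section{Proofs}\label{sec:proofs}

The Poisson integral of a function or measure $h$ on $\R$ is denoted by $\Po[h]$, and $h_y(x):=\Po[h](x+iy)$. We set $S:=\supp p$. A \emph{gap} is a connected component of $I\setminus S$. It is \emph{outer} if it contains $-1$ or $1$, and \emph{inner} otherwise.

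\subsection{A priori properties of solutions}

The concavity of $u$ in the gaps was already used in \cite{BI}. Here it is the source of all the a priori estimates.

\begin{lemm}\label{le:structure}
Let $g$ be a profile, $p$ a nonnegative measure on $I$ of mass $P>0$, and let $u$ be given by \eqref{eq:u}. Assume that $u\le g$ a.e.\ and $u\ge g$ on $S$. Then $(p,u)$ solves $\Pb(f,g,P)$, the function $u$ is continuous on $I$ and concave on each gap, and:
\begin{equation}\label{eq:bounds}
|c|+\sup_I|U_p|\le C,\qquad p\bigl([x-\rho,x+\rho]\bigr)\le\frac{C}{\log(2/\rho)}\qquad(x\in I,\ 0<\rho<2),
\end{equation}
where $C$ depends only on upper bounds for $K$, $P$ and $\sup|g|$.
\end{lemm}

\pf{Proof} Since $U_p$ is finite on $S$, the measure $p$ has no atom. Hence $u$ is finite and upper semicontinuous. For $x,x+h,s\in I$, we have:
\[
0\le\frac1h\int_x^{x+h}\log\frac2{|y-s|}\dd y\le C+\log\frac2{|x-s|}.
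\]
By dominated convergence, $u(x)$ is the limit of its one-sided averages. Therefore $u\le g$ everywhere, and $(p,u)$ is a solution.

On a gap, $u-U_p$ is constant. Hence $u$ is concave there, and it is continuous up to the ends of the gap by monotone convergence. On an outer gap, $u$ increases with the distance to $S$.

It remains to check lower semicontinuity at $x\in S$. Let $x_k\to x$ and let $a_k$ be a point of $S$ closest to $x_k$, so that $a_k\to x$. If $x_k$ lies in $S$ or in an outer gap, then $u(x_k)\ge g(a_k)$. If it lies in an inner gap whose other end is $b_k$, then:
\begin{equation}\label{eq:chord}
u(x_k)\ge(1-\lambda_k)\,g(a_k)+\lambda_k\,g(b_k),\qquad\lambda_k:=|x_k-a_k|/|b_k-a_k|.
\end{equation}
Along subsequences, either $b_k\to x$ or $\lambda_k\to0$. In all cases, $\liminf u(x_k)\ge g(x)\ge u(x)$.

The same inequalities give $\inf g\le u\le\sup g$. As $U_p\le P$ on $I$ and $\int_IU_p\ge-P$, the first bound in \eqref{eq:bounds} follows. The second one follows from $\int\log(2/|x-s|)\dd p(s)\le C$. \qed

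For a nonzero $p\ge0$ in $L^1(I)$ and $\lambda\in\R$, let $\xi^\lambda:=\arg(\Phi_p+\lambda)$. This harmonic function takes values in $]0,\pi[$, and we use the same symbol for its boundary values. Almost everywhere on $I$, we have $\Phi_p+\lambda=\Hi p+\lambda+ip\neq0$ and $\Hi p+fp+\lambda=|\Phi_p+\lambda|\cos(\xi^\lambda-\theta)/\cos\theta$. Consequently:
\begin{equation}\label{eq:sign}
\Hi p+fp+\lambda\quad\text{has the same sign as}\quad\frac\pi2+\theta-\xi^\lambda .
\end{equation}

\begin{lemm}\label{le:reg}
Let $g$ have bounded variation and let $(p,u)$ solve $\Pb(f,g,P)$.
\begin{itemize}
\item[(i)] We have $p\in L^1(I)$, $u\in W^{1,1}(I)$ and $u'=-(\Hi p+fp)$ a.e. Moreover, $\int_Ip\log(1+p)$ is bounded in terms of upper bounds for $K$, $P$, $\sup|g|$ and $\Var g$.
\item[(ii)] If $g\in W^{1,1}(I)$, then $\int_I\Theta(|u'|)\le\int_I\Theta(|g'|)$ for every nondecreasing convex $\Theta\ge0$.
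\item[(iii)] If $g$ is Lipschitz and $1<\sigma<(1/2+\beta)^{-1}$, then $\|p\|_{L^\sigma}$ is bounded in terms of $K$, $P$, $\|g'\|_{L^\infty}$ and $\sigma$.
\end{itemize}
\end{lemm}

\pf{Proof} (i) On an inner gap $]a,b[$, where $u$ is largest at $e$, the variation of $u$ is:
\[
2u(e)-u(a)-u(b)\le2g(e)-g(a)-g(b)\le\Var_{[a,b]}g.
\]
The same bound holds on an outer gap, where $u$ is monotone. Refine any partition of $I$ by adding the ends of the gaps that it meets. Since $u=g$ on $S$, we obtain $\Var u\le\Var g$. Thus $\Var_IU_p\le\Var g+KP$. On each side of $I$, the function $U_p$ is monotone and continuous up to $\pm1$, with $|U_p'|\le P/\dist(x,I)$. By \eqref{eq:bounds}, $\mu:=-U_p'$ is therefore a measure on $\R$ with $\int\dd|\mu|/(1+x^2)\le C$, and $\Re\Phi_p=\Po[\mu]$.

We now use M.~Riesz's argument. Let $\zeta:=1-i\Phi_p$. At $x+iy$, we have $\Re\zeta=1+p_y$ and:
\[
(1+p_y)\log(1+p_y)\le\Re(\zeta\log\zeta)+\frac\pi2\,|\mu|_y .
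\]
Integrate this against $\dd x/(\pi(1+x^2))$. The right-hand side gives the value at $i+iy$ of the harmonic function $\Re(\zeta\log\zeta)+\frac\pi2\Po[|\mu|]$, which is bounded for $0<y<1$. Letting $y\to0$, we see that $p$ is a function with $\int p\log(1+p)\le C$. By (A2) of the Appendix, $U_p'=-\Hi p$ is locally integrable.

(ii) Let $\lambda\ge0$. Consider a gap $G$ whose left end $a$ belongs to $S$, and let $e$ maximize $u(x)-\lambda x$ on $\overline G$. By concavity:
\[
\int_G(u'-\lambda)^+=u(e)-u(a)-\lambda(e-a)\le g(e)-g(a)-\lambda(e-a)\le\int_G(g'-\lambda)^+ .
\]
On the outer gap containing $-1$, the left-hand side is zero. The function $(-u'-\lambda)^+$ is treated symmetrically, and $u'=g'$ a.e.\ on $S$. This proves (ii) for $\Theta(t)=(t-\lambda)^+$, and the general case follows by superposition.

(iii) Take $\lambda:=1+\|g'\|_{L^\infty}$ and $\xi:=\xi^\lambda$. By (ii), $\Hi p+fp+\lambda>0$ on $I$, so that $0\le\xi\le\pi(1/2+\beta)$ on $I$, by \eqref{eq:sign}. Also, $\xi=0$ outside $[-1,1+P]$. The functions $\Phi_p+\lambda$ and $\lambda\exp\Phi_\xi$ have the same argument and the same limit at infinity, hence they coincide. With $E:=\exp\Phi_{\xi\chi_I}$, where $\chi_I$ is the characteristic function of $I$, this gives $p\le\lambda e^P|E|$ a.e.\ on $[-1,0]$. Since $|E(i)|\le e^2$, Lemma~\ref{le:zyg} bounds $E$ in $L^\sigma(I)$. The interval $[0,1]$ is handled by changing $x$ into $-x$ and $f(x)$ into $-f(-x)$. \qed

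\subsection{Proof of the homogenization theorem}

The next lemma identifies the limit. It makes no use of the contact conditions.

\begin{lemm}\label{le:phase}
Let $p_n\ge0$ converge weakly in $L^1(I)$ to $p\ne0$, and let $f_n,f$ be bounded by $K$ and satisfy \eqref{eq:weak}. Assume that $v_n:=\Hi p_n+f_np_n$ converges in measure on $I$ to some function $v$. Then $v=\Hi p+fp$ a.e., and $p_n/t_0[f_n]\to p/t_0[f]$ in measure.
\end{lemm}

\pf{Proof}

\step{1}{Identification of $v$.}
Let $\theta_n$ and $\xi_n^\lambda$ be associated with $f_n$ and $p_n$. Since $\Phi_{p_n}\to\Phi_p$ pointwise in $\Pi^+$, (A3) gives $\xi^\lambda_n\rightharpoonup\xi^\lambda$ weakly-* in $L^\infty(\R)$. On the set $\{v+\lambda>0\}$, the bounded sequence $(\xi_n^\lambda-\pi/2-\theta_n)^+$ tends to $0$ in measure, by \eqref{eq:sign}. Hence $\xi^\lambda\le\pi/2+\theta$ on this set, that is, $\Hi p+fp+\lambda\ge0$. In the same way, $\Hi p+fp+\lambda\le0$ on $\{v+\lambda<0\}$. Letting $\lambda$ range over the rationals, we get $v=\Hi p+fp$ a.e.

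\step{2}{The corrector.}
Set $m_n:=t_0[f_n]/t_0[f]=e^{\Hi(\theta_n-\theta)}\cos\theta_n/\cos\theta$. We must show that $p_n/m_n\to p$ in measure. This is clear on $\{p=0\}$, because $p_n\to0$ in $L^1$ on that set and $\log m_n$ is bounded in $L^2(I)$.

Fix $\varepsilon,\eta>0$ and $\lambda\in\R$, and let:
\[
A:=\bigl\{x\in I:\ p\ge\varepsilon,\ |v+\lambda|<\eta\bigr\},\qquad
e_n:=\xi_n^\lambda-\frac\pi2-\theta_n,\qquad e:=\xi^\lambda-\frac\pi2-\theta .
\]
Wherever $|v_n+\lambda|<\eta$, both $\xi_n^\lambda$ and $\pi/2+\theta_n$ lie between $\xi_n^{\lambda+\eta}$ and $\xi_n^{\lambda-\eta}$, by \eqref{eq:sign}. The same is true for the limit, and $|\partial\xi^\lambda/\partial\lambda|\le1/p$. By weak-* convergence:
\begin{equation}\label{eq:en}
\limsup_n\int_A|e_n|\le\int_A\bigl(\xi^{\lambda-\eta}-\xi^{\lambda+\eta}\bigr)\le\frac{2\eta}\varepsilon|A|,\qquad\text{and}\qquad|e|\le\frac{2\eta}\varepsilon\ \text{ on }A.
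\end{equation}
The holomorphic functions $X_n:=\log(\Phi_{p_n}+\lambda)-\log(\Phi_p+\lambda)-\Phi_{\theta_n-\theta}$ tend to $0$ pointwise in $\Pi^+$ and have uniformly bounded imaginary parts. By (A2) and (A3), $X_n^2\rightharpoonup0$ weakly in $L^2(\dd x/(1+x^2))$. Thus $\int_A\{(\Re X_n)^2-(\Im X_n)^2\}\to0$. As $\Im X_n=e_n-e$ on $I$, \eqref{eq:en} yields:
\[
\limsup_n\int_A\bigl(|X_n|^2+e_n^2+e^2\bigr)\le C\,\frac\eta\varepsilon\,|A| .
\]
On the other hand, we have on $A$:
\[
\frac{p_n}{m_np}=e^{\Re X_n}\,\frac{\cos(\theta_n+e_n)}{\cos\theta_n}\,\frac{\cos\theta}{\cos(\theta+e)} .
\]
For each $\alpha>0$, the part of $A$ where this ratio differs from $1$ by more than $\alpha$ therefore has measure at most $C(\alpha,K)\,\eta|A|/\varepsilon+o(1)$. The set $\{p\ge\varepsilon,\,|v|\le1/\varepsilon\}$ is covered by finitely many sets $A$ with $\lambda\in\eta\mathbb{Z}$, each point being covered at most twice. We sum over these sets, and let $\eta\to0$ and then $\varepsilon\to0$. \qed

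\pf{Proof of Theorem~\ref{th:homog}} We treat directly the profiles $g_n:=g+h_n$, and we extract subsequences without changing notation. Let $S_n:=\supp p_n$.

\step{1}{The limit solves the contact problem for some coefficient $\hat f$.}
By Lemma~\ref{le:reg}(i), the sequence $(p_n)$ is equi-integrable. We may thus assume that $p_n\rightharpoonup p$ and $f_np_n\rightharpoonup\hat fp$ weakly in $L^1(I)$, with $|\hat f|\le K$. By \eqref{eq:bounds}, we may also assume that the constants $c_n$ converge to some $c$. Define $u$ by \eqref{eq:u}, with $\hat f$ in place of $f$.

The primitives of $f_np_n$ converge uniformly, and $U_{p_n}\to U_p$ in $L^1(I)$. Hence $u\le g$ a.e. Truncating the logarithm from below, we also see that:
\begin{equation}\label{eq:usc}
x_n\to x\qquad\Longrightarrow\qquad\limsup_nu_n(x_n)\le u(x).
\end{equation}
Every $x\in S$ is a limit of points $x_n\in S_n$, so that $u(x)\ge\limsup g_n(x_n)\ge g(x)$. By Lemma~\ref{le:structure}, $(p,u)$ solves $\Pb(\hat f,g,P)$.

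\step{2}{$u_n\to u$ uniformly.}
In view of \eqref{eq:usc} and the continuity of $u$, it is enough to prove that $\liminf u_n(x_n)\ge u(x)$ whenever $x_n\to x$. If $\dist(x_n,S_n)\ge\rho>0$, we may replace $|x_n-s|$ by $\max\{|x_n-s|,\rho\}$ in $U_{p_n}(x_n)$ and pass to the limit. If $\dist(x_n,S_n)\to0$, the argument of \eqref{eq:chord}, applied to $u_n$, $g_n$ and $S_n$, gives $\liminf u_n(x_n)\ge g(x)\ge u(x)$.

\step{3}{$u_n'\to u'$ almost everywhere.}
If $u(x)<g(x)$, then $u_n<g_n$ on a fixed neighbourhood of $x$ for large $n$. There, $p_n=0$ and $u_n'=-\Hi p_n\to-\Hi p=u'$.

Next, let $\varepsilon_n(x):=\sup_{s\ne x}|h_n(x)-h_n(s)|/|x-s|$. By the Hardy--Littlewood maximal inequality, $\varepsilon_n\to0$ in measure, and we may assume that $\varepsilon_n\to0$ a.e. Take $x\in\left]-1,1\right[$ such that $u(x)=g(x)$, $\varepsilon_n(x)\to0$, and $g$, $u$, and all the $u_n$ and $h_n$ are differentiable at $x$. Then $g'(x)=u'(x)$. Fix a small $\rho>0$. For each $n$, one of the following cases occurs.
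\begin{itemize}
\item $x\in S_n$. Then $u_n'(x)=g_n'(x)$.
\item $x$ lies in a gap of $p_n$ which contains $]x-\rho,x[$. By concavity, $u_n'(x)\le(u_n(x)-u_n(x-\rho))/\rho$.
\item $x$ lies in a gap of $p_n$ whose left end $a_n\in S_n$ belongs to $]x-\rho,x[$. Then:
\[
u_n'(x)\le\frac{u_n(x)-u_n(a_n)}{x-a_n}\le\frac{g(x)-g(a_n)}{x-a_n}+\varepsilon_n(x).
\]
\end{itemize}
Letting $n\to\infty$ and then $\rho\to0$, we get $\limsup u_n'(x)\le u'(x)$. The same argument on the right of $x$ gives $\liminf u_n'(x)\ge u'(x)$.

\step{4}{Conclusion.}
Lemma~\ref{le:phase} applies with $v=-u'$. It gives (iii), and also $\Hi p+fp=-u'=\Hi p+\hat fp$. Hence $\hat fp=fp$, which completes the proof of (i) and shows that $(p,u)$ solves $\Pb(f,g,P)$. If $g_n=g\in W^{1,r}$, Lemma~\ref{le:reg}(ii) with $\Theta(t)=(t^r-N)^+$ shows that $|u_n'|^r$ is equi-integrable, so that $u_n'\to u'$ in $L^r$. The assertion in $L^\sigma$ follows from Lemma~\ref{le:reg}(iii). \qed

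\subsection{Proof of existence, and the case of a Lipschitz coefficient}

\begin{lemm}\label{le:exist}
If $f$ is continuous, problem $\Pb(f,g,P)$ has a solution for every profile $g$.
\end{lemm}

\pf{Proof} Let $B$ be the closed ball of radius $KP$ in $C^0(I)$. For $h\in B$, let $p_h$ be the minimizer given by (A4) for the function $g+h$. By Lemma~\ref{le:structure}, it is the pressure of a solution of $\Pb(0,g+h,P)$. Set $Th(x):=\int_{-1}^xf\dd p_h$. By \eqref{eq:bounds}, $T(B)$ is an equicontinuous subset of $B$.

If $h_n\to h$ uniformly, the lower semicontinuity of the energy and the uniqueness of its minimizer show that $p_{h_n}\rightharpoonup p_h$ weakly-*. Since $f$ is continuous and $p_h$ has no atom, $Th_n\to Th$ pointwise, hence uniformly. Schauder's theorem provides $h=Th$, and then $p_h$ is the pressure of a solution of $\Pb(f,g,P)$. \qed

\pf{Proof of Theorem~\ref{th:exist}} Choose continuous functions $f_n$ with $|f_n|\le K$ and $f_n\to f$ a.e. Lemma~\ref{le:exist} and Theorem~\ref{th:homog} give a solution. The other assertions are contained in Lemma~\ref{le:reg}. \qed

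From now on, given two solutions $(p_1,u_1)$ and $(p_2,u_2)$ of the same problem, we set:
\[
q:=p_1-p_2,\qquad w:=u_1-u_2,\qquad Q(x):=q\bigl(\left]-\infty,x\right]\bigr),\qquad m:=\max Q .
\]
The function $Q$ is continuous and vanishes outside $]-1,1[$. The contact conditions give:
\begin{equation}\label{eq:signs}
w\ge0\ \text{ on }\supp p_1,\qquad w\le0\ \text{ on }\supp p_2 .
\end{equation}
To prove uniqueness, it suffices to rule out $m>0$. Indeed, exchanging the two solutions then gives $p_1=p_2$, and $w$ is a constant, which vanishes by \eqref{eq:signs}. We will use the elementary bound $\int_{|s|>1}(x-s)^{-2}\dd s\ge2$ for $|x|<1$.

For $0<\ell<m$, we denote by $\Psi=\Psi_\ell$ a smooth convex function such that $\Psi=0$ on $]-\infty,\ell]$ and $\Psi'>0$ on $]\ell,\infty[$.

\pf{Proof of Proposition~\ref{pr:lip}} Existence is given by Lemma~\ref{le:exist}. Assume that $m>0$ and let $V:=\Psi(Q)$. We have:
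\begin{equation}\label{eq:energy}
-\int U_q\dd V=\mathcal{E}(Q,V):=\frac1{2\pi}\iint_{\R^2}\frac{(Q(x)-Q(s))(V(x)-V(s))}{(x-s)^2}\dd x\dd s .
\end{equation}
Indeed, this is Plancherel's formula when $Q$ and $V$ are mollified, and the left-hand side passes to the limit because $U_q$ is continuous. Taking first $Q$ in place of $V$ shows that $Q\in H^{1/2}(\R)$. Hence $V\in H^{1/2}(\R)$, and the right-hand side passes to the limit too.

The integrand in \eqref{eq:energy} is nonnegative. Keeping only the pairs with one point outside $I$, we get $\mathcal{E}(Q,V)\ge(2\ell/\pi)\int V$. Let $\Theta$ be the primitive of $\Psi$ vanishing at $\ell$, so that $0\le\Theta(Q)\le(m-\ell)V$. Since $\dd V=\Psi'(Q)\dd q$, \eqref{eq:signs} and two integrations by parts yield:
\[
0\le\int w\dd V=-\mathcal{E}(Q,V)-\int_If'\,\Theta(Q)\dd x\le\Bigl((m-\ell)\|f'\|_{L^\infty}-\frac{2\ell}\pi\Bigr)\int V\dd x .
\]
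This is impossible for $\ell$ close to $m$. \qed

\subsection{Proof of uniqueness for a measurable coefficient}

We denote the half-Laplacian by:
\[
\Lambda V(x):=-\Hi V'(x)=\frac1\pi\,{\rm pv}\!\!\int_\R\frac{V(x)-V(s)}{(x-s)^2}\dd s .
\]
On $2\pi$-periodic functions, it multiplies the $j$-th Fourier coefficient by $|j|$.

Formally, $\Lambda Q-fQ'=w'$, and \eqref{eq:signs} says that $w=\kappa Q'$ for some $\kappa$ with values in $[0,\infty]$. We shall replace this by an approximate equation with smooth coefficients, and test it against a solution of the adjoint equation. In the two lemmas below, $\delta\in[0,1[$ and $r\in\left]1,\infty\right[$ satisfy $r(1-\delta)>1$. Equivalently, the conjugate exponent satisfies $r'\delta<1$.

The first lemma provides the regularization. The positivity of $p$ is essential here, as in the theorem of Neuwirth \& Newman \cite{NN} on positive functions in Hardy spaces.

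\begin{lemm}\label{le:smooth}
Let $f$ be defined on $\R$ with $|f|\le K$, and assume that $\theta=\arctan f$ takes its values in an interval of length $\pi\delta$. Set $f^y:=\tan\theta_y$. Let $p\ge0$ be integrable with compact support, and assume that $v:=\Hi p+fp\in L^r(\R)$. Then $\Hi p_y+f^yp_y\to v$ in $L^r(\R)$ as $y\to0$.
\end{lemm}

\pf{Proof} We may assume that $p\ne0$. Let $E$ be holomorphic and nonvanishing in $\Pi^+$, with $\arg E=-\Po[\theta]$. Its boundary values are $\omega(1-if)$, where $\omega>0$. By Lemma~\ref{le:zyg}:
\begin{equation}\label{eq:omega}
\Re E=\Po[\omega],\qquad\Po[\omega^{r'}]\le C|E|^{r'}\le C'(\Re E)^{r'} .
\end{equation}
In particular, $\omega|v|$ is integrable with respect to $\dd x/(1+x^2)$.

The function $\zeta:=-iE\Phi_p$ satisfies $|\arg\zeta|\le\pi/2+\pi\beta<\pi$, and its boundary values are:
\[
\zeta=\omega\bigl((1+f^2)p-fv\bigr)-i\omega v .
\]
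For $\varepsilon>0$, the bound on the argument gives $|1+\varepsilon\zeta|\ge\cos(\pi\beta)\max\{1,\varepsilon|\zeta|\}$. Hence $\zeta_\varepsilon:=\zeta/(1+\varepsilon\zeta)$ is bounded, $\zeta_\varepsilon=\Po[\zeta_\varepsilon]$, and $|\zeta_\varepsilon|\le C|\zeta|$. As $p\ge0$, we have on $\R$:
\[
\Re\zeta_\varepsilon=\frac{\Re\zeta+\varepsilon|\zeta|^2}{|1+\varepsilon\zeta|^2}\ge-C\omega|v| .
\]
Fatou's lemma gives $\Po[\Re\zeta](i)\le\Re\zeta(i)$. Thus $\zeta$ is integrable with respect to $\dd x/(1+x^2)$, and dominated convergence shows that $\zeta=\Po[\zeta]$. Taking imaginary parts, we obtain $\Re(E\Phi_p)=\Po[\omega v]$.

At $z=x+iy$, we have $\Re(E\Phi_p)(z)=\Re E(z)\,(\Hi p_y+f^yp_y)(x)$. By \eqref{eq:omega} and H\"older's inequality:
\[
\bigl|\Hi p_y+f^yp_y-v\bigr|^r(x)=\biggl|\frac{\Po[\omega\,(v-v(x))](z)}{\Re E(z)}\biggr|^r\le C\,\Po\bigl[|v-v(x)|^r\bigr](z).
\]
The integral in $x$ of the right-hand side is $C\int\frac{y}{\pi(h^2+y^2)}\|v(\cdot+h)-v\|_{L^r}^r\dd h$, which tends to $0$. \qed

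The second lemma is the central estimate. Its constant does not depend on $\kappa$.

\begin{lemm}\label{le:dual}
Let $f$ and $\kappa>0$ be smooth and $2\pi$-periodic. Assume that $|f|\le K$ and that $\theta=\arctan f$ takes its values in an interval of length $\pi\delta$. Set:
\[
LV:=\Lambda V-fV'-(\kappa V')' .
\]
There exists a smooth periodic $\psi>0$ such that $\int_{-\pi}^\pi\psi\,LV=0$ for all smooth periodic $V$, and:
\[
\|\psi\|_{L^{r'}(-\pi,\pi)}+\|1/\psi\|_{L^1(-\pi,\pi)}\le C(K,\delta,r).
\]
\end{lemm}

\pf{Proof}

\step{1}{Existence of $\psi$.}
On the circle, $L$ is a lower order perturbation of a second order elliptic operator. It is therefore Fredholm of index zero from $H^2$ to $L^2$, and elliptic regularity applies to it and to its adjoint. At a maximum point of a smooth nonconstant $V$, we have $LV>0$, so that the kernel of $L$ consists of the constants. The range of $L$ is thus the orthogonal complement of one smooth function $\psi\ne0$, which solves:
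\begin{equation}\label{eq:adj}
\Lambda\psi+(f\psi)'-(\kappa\psi')'=0 .
\end{equation}
At a minimum point of $V$, we have $LV\le0$. No smooth positive function is therefore orthogonal to $\psi$, so $\psi$ does not change sign. We normalize it to be nonnegative with mean value $1$. At a zero of $\psi$, the left-hand side of \eqref{eq:adj} would be $\Lambda\psi-\kappa\psi''<0$. Hence $\psi>0$.

\step{2}{The uniform bound.}
By \eqref{eq:adj}, $\kappa\psi'-f\psi+\Hi\psi$ is constant. Hence there is a bounded periodic holomorphic function $E$ in $\Pi^+$, smooth up to the boundary, such that:
\[
E=\psi+i\,(\kappa\psi'-f\psi)\qquad\text{on }\R .
\]
Since $\Re E>0$, we can write $\log E=R+iA$ with $|A|<\pi/2$. On $\R$, we have $\psi=e^R\cos A$ and $\tan A=\kappa\psi'/\psi-f$.

The harmonic function $A$ attains its maximum at a point $x_0\in\R$. There, $\partial_xA=0$, and $\partial_xR=\partial_yA\le0$ by the Cauchy--Riemann equations. Hence $\psi'(x_0)\le0$, and so $A(x_0)\le-\theta(x_0)$. The opposite inequalities hold at a minimum point. Therefore:
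\[
-\max\theta\le A\le-\min\theta\qquad\text{in }\Pi^+ .
\]
In particular, $|\tan A|\le K$. Since $\Re E(i\infty)=1$, we have $1\le|E(i\infty)|\le\sqrt{1+K^2}$. Lemma~\ref{le:zyg}, evaluated at $iy$ with $y\to\infty$, bounds the mean value of $|E|^{r'}$, hence that of $\psi^{r'}$. Finally, $1/\psi\le(1+K^2)\Re(1/E)$, and the mean value of $\Re(1/E)$ is $\Re(1/E(i\infty))\le1$. \qed

\pf{Proof of Theorem~\ref{th:uniq}(i)} We may assume that $r<\infty$, and we fix $\delta$ with $\delta(f)<\delta<1-1/r$. By Theorem~\ref{th:exist}, solutions exist, and any two of them satisfy $p_i\in L^1$, $u_i\in W^{1,r}$ and $w'=-(\Hi q+fq)$. Assume that $m>0$.

\step{1}{The set $M:=\{Q=m\}$ contains no interval.}
Let $[a,b]$, with $a<b$, be a component of $M$. We have $a\in\supp p_1$, since otherwise $Q$ would be nonincreasing near $a$ and $M$ would extend to the left of $a$. Likewise $b\in\supp p_2$. By \eqref{eq:signs}, $w(a)\ge0\ge w(b)$. But $q=0$ on $]a,b[$, where consequently:
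\[
w'(x)=\frac1\pi\int_\R\frac{m-Q(s)}{(x-s)^2}\dd s>0 .
\]
This is a contradiction.

\step{2}{Localization.}
Pick $x_0\in M$ and an open interval $J\subset I$ containing $x_0$, on which the essential oscillation of $\theta$ is at most $\pi\delta$. By Step~1, there is $[a,b]\subset J$ such that $a<x_0<b$, $Q(a)<m$ and $Q(b)<m$. Let $f_*$ be equal to $f$ on $J$ and to a constant outside $J$, chosen so that $f_*$ satisfies a.e.\ the assumptions of Lemma~\ref{le:smooth}. Let $\chi\in C_c^\infty(J)$ be nonnegative and equal to $1$ near $[a,b]$. Then:
\[
\Hi(\chi p_i)+f_*\chi p_i=-\chi u_i'+\frac1\pi\int\frac{\chi(s)-\chi(x)}{s-x}\,p_i(s)\dd s\ \in L^r(\R),
\]
because the last term is bounded and is $O(1/|x|)$ at infinity. So Lemma~\ref{le:smooth} applies to $\chi p_1$ and $\chi p_2$. The Cauchy transform of $(1-\chi)q$ is holomorphic near $[a,b]$. As $Q_y'=q_y$, it follows that:
\begin{equation}\label{eq:approx}
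\Lambda Q_y-f_*^y\,Q_y'\to w'\quad\text{in }L^r(a,b),\qquad Q_y\to Q\quad\text{uniformly on }\R .
\end{equation}

\step{3}{There are smooth bounded functions $Q_k\to Q$ uniformly on $\R$, and operators $L_k$ as in Lemma~\ref{le:dual}, such that $h_k:=L_kQ_k\to0$ in $L^r(a,b)$.}

Let $\eta>0$. By mollifying $(\pm w-\eta')^+$ for a small $\eta'>0$, we find smooth functions $W_\pm\ge0$ on $[a,b]$ whose supports $\Gamma_\pm$ are compact subsets of $\{\pm w>0\}$, and such that $W:=W_+-W_-$ satisfies $\|W'-w'\|_{L^r(a,b)}\le\eta$. By \eqref{eq:signs}, $\Gamma_+$ is at a positive distance from $\supp p_2$, and $\Gamma_-$ from $\supp p_1$. Hence $\pm q_y\ge-Cy$ on $\Gamma_\pm$, with $C$ independent of $y$.

Choose $\varphi\in C_c^\infty(\R)$ with $\varphi'=\pm1$ on $\Gamma_\pm$, and set $\tilde Q:=Q_y+\sqrt y\,\varphi$. For $y$ small, we have $\pm\tilde Q'>0$ on $\Gamma_\pm$ and, by \eqref{eq:approx}:
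\[
\|\tilde Q-Q\|_{L^\infty(\R)}\le\eta,\qquad\|\Lambda\tilde Q-f_*^y\tilde Q'-w'\|_{L^r(a,b)}\le\eta .
\]
The function $\kappa_0$, equal to $W/\tilde Q'$ on $\Gamma_+\cup\Gamma_-$ and to $0$ elsewhere, is smooth and nonnegative on $[a,b]$, and $\kappa_0\tilde Q'=W$. Set $\kappa:=\kappa_0+\varepsilon$, where $\varepsilon>0$ satisfies $\varepsilon\|\tilde Q''\|_{L^r(a,b)}\le\eta$. Then:
\[
\|\Lambda\tilde Q-f_*^y\tilde Q'-(\kappa\tilde Q')'\|_{L^r(a,b)}\le3\eta .
\]
Finally, extend $\kappa$ and $f_*^y$ from $[a,b]$ to smooth $2\pi$-periodic functions, the first one positive and the second one with values in the range of $f_*^y$. Taking $\eta=1/k$ proves the claim.

\step{4}{Conclusion.}
Fix $\ell_0\in\left]0,m\right[$ and $d>0$ such that $Q<\ell_0$ on $[a,a+d]\cup[b-d,b]$. Then take $\ell\in\left]\ell_0,m\right[$ so close to $m$ that $\frac2\pi\bigl(\ell-\frac{m-\ell}d\bigr)>\frac m2$. Let $V_k$ be equal to $\Psi_\ell(Q_k)$ on $[a,b]$ and to $0$ elsewhere. For large $k$, it is smooth and supported in $[a+d,b-d]$.

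Let $V_k(x)>0$. By convexity, $V_k(x)-V_k(s)$ is at most $\Psi'(Q_k(x))\,(Q_k(x)-Q_k(s))$ if $s\in[a,b]$, and at most $\Psi'(Q_k(x))\,(Q_k(x)-\ell)$ otherwise. Since also $\Psi''\ge0$, we obtain:
\[
L_kV_k(x)\le\Psi'(Q_k(x))\biggl(h_k(x)+\frac1\pi\int_{\R\setminus[a,b]}\frac{Q_k(s)-\ell}{(x-s)^2}\dd s\biggr).
\]
With $Q$ in place of $Q_k$, the last term is at most $\frac2\pi\bigl(\frac{m-\ell}d-\ell\bigr)<-\frac m2$, because $Q\le m$ everywhere and $Q=0$ outside $I$. With $Q_k$, it is therefore at most $-m/4$ for large $k$. At a point where $V_k=0$, which is a minimum point, we have $L_kV_k\le0$. Altogether:
\[
L_kV_k\le\Psi'(Q_k)\,\bigl(h_k-m/4\bigr)\quad\text{on }[a,b],\qquad L_kV_k\le0\quad\text{outside }[a,b].
\]
Replacing $V_k\ge0$ by its $2\pi$-periodization leaves it unchanged on $[-\pi,\pi]$ and can only decrease $\Lambda V_k$ there. We may thus integrate against the function $\psi_k$ given by Lemma~\ref{le:dual}:
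\[
\frac m4\int_a^b\psi_k\,\Psi'(Q_k)\le\int_a^b\psi_k\,\Psi'(Q_k)\,h_k\le C\|h_k\|_{L^r(a,b)}\longrightarrow0 .
\]
As $1/\psi_k$ is bounded in $L^1$, the Cauchy--Schwarz inequality gives $\int_a^b\Psi'(Q_k)^{1/2}\to0$. This contradicts $Q(x_0)=m>\ell$.

For the last sentence of (i), note that $\delta(f)<1$ in all cases, and that $\delta(f)\le\beta<1/2$ if $f\ge0$. \qed

\subsection{Construction of the counterexamples}

The first construction rests on the solution $t_0/x$ of the homogeneous equation, which appears at a decreasing jump of $f$ (see \cite[Proposition~22]{BI}, and \cite{BJ}). A logarithmic correction allows us to reach the critical exponent.

\pf{Proof of Theorem~\ref{th:uniq}(ii)} Let:
\[
\eta(s):=\delta+\frac3{\log(A/s)},\qquad\theta(x):=\theta_0-\frac\pi2\,\sgn(x)\,\eta(|x|),\qquad f:=\tan\theta .
\]
If $\delta<1/2$, we take $\theta_0=\pi/4$ and $A>1$ so large that $\eta(1)<1/2$, which makes $f$ positive. Otherwise, we take $\theta_0=0$ and $A>1$ so large that $\eta(1)<1$. In both cases, $f$ is bounded and monotone, and $\delta(f)=\delta$. Since $\eta(s)$ and $s\eta'(s)$ are bounded, we have, as $x\to0$:
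\[
\Hi\theta(x)=-{\rm pv}\!\!\int_0^1\frac{s\,\eta(s)}{s^2-x^2}\dd s+O(1)=-\int_{|x|}^1\frac{\eta(s)}s\dd s+O(1).
\]
Set $q:=t_0[f]/x$. Near $0$, the function $|q|$ is comparable to $|x|^{\delta-1}\log^{-3}(A/|x|)$. Hence $|q|\log(1+|q|)$ is integrable on $I$, and $q\in L^r$ near $0$. By (A2), $\Hi q^+$ and $\Hi q^-$ belong to $L^1(I)$, and to $L^r$ near $0$.

The equation satisfied by $t_0=xq$ reads $x\,(\Hi q+fq)=-\frac1\pi\int q$. As $1/x$ is not integrable, we deduce that:
\[
\int q^+=\int q^-,\qquad\Hi q^++fq^+=\Hi q^-+fq^-\quad\text{a.e. in }I .
\]
Multiply $q$ by a positive constant so that this common mass is $P$, and let $g$ be a primitive of $-(\Hi q^++fq^+)$. Then $g'=-\Hi q^+$ on $]-1,0[$ and $g'=-\Hi q^-$ on $]0,1[$. So $g'$ is bounded away from the origin, and $g\in W^{1,r}(I)$. For $p=q^\pm$ and a suitable $c$, the upper semicontinuous function \eqref{eq:u} equals $g$ a.e., hence is at least $g$ everywhere. By Lemma~\ref{le:structure}, both $q^+$ and $q^-$ are pressures of solutions. Their supports are $[0,1]$ and $[-1,0]$. \qed

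\noindent\textbf{Remark.} With $\eta\equiv\delta>0$, the same proof gives two solutions for a coefficient $f$ which takes only two values, and a profile in $W^{1,r}$ for all $r<1/(1-\delta)$.

\medskip
The second construction is a Riesz product which avoids the places where friction acts.

\pf{Proof of Theorem~\ref{th:fail}} Let $b\ge0$ be smooth and $2$-periodic, with mean value $1$, and such that $F=0$ on $\supp b$. Let $p_0\in C_c^\infty(-1,1)$ be nonnegative with mass $1$. We define inductively $p_k(x):=p_{k-1}(x)\,b(n_kx)$, choosing $n_k$ as follows.

Set $q_n(x):=p_{k-1}(x)(b(nx)-1)$. As $n\to\infty$, $q_n\rightharpoonup0$ weakly in $L^2$, so that $\int q_n\to0$ and $U_{q_n}\to0$ uniformly on $I$. The Fourier series of $b$ converges absolutely, so the Fourier transform of $q_n$ is bounded in $L^1(\R)$. Hence $|U_{q_n}'|=|\Hi q_n|\le A_k$, with $A_k$ independent of $n$. Since $\varpi$ is nondecreasing and $\varpi(\rho)/\rho\to\infty$, we can choose $n=n_k>n_{k-1}$ so that $|\int q_n|\le2^{-k-1}$, $\sup_I|U_{q_n}|\le2^{-k}$ and:
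\[
|U_{q_n}(x)-U_{q_n}(y)|\le\min\Bigl\{A_k|x-y|,\ 2\sup_I|U_{q_n}|\Bigr\}\le2^{-k}\varpi(|x-y|)\qquad(x,y\in I).
\]
Then $U_{p_k}$ converges uniformly on $I$ to a continuous function $g$ with modulus $C\varpi$. A subsequence of $(p_k)$ converges weakly-* to a measure $p$ whose mass lies in $[1/2,3/2]$. We have $U_p=g$ a.e., and $U_p\ge g$ everywhere by upper semicontinuity. By Lemma~\ref{le:structure} with $f=0$, it follows that $U_p=g$ on $I$. Multiplying $p$ and $g$ by the same constant, we may assume that $p(I)=P$.

For every $k$, we have $\supp p\subset\supp p_k$, and $f_{n_k}$ vanishes on this set. So $(p,g)$ solves $\Pb(f_{n_k},g,P)$, with zero tangential force, and it is the only solution by Proposition~\ref{pr:lip}. If $p$ were also the pressure for $\Pb(f_{\rm eff},g,P)$, then \eqref{eq:u} would force $x\mapsto f_{\rm eff}\,p([-1,x])$ to be constant on $\supp p$. This is false, since it takes there the values $0$ and $f_{\rm eff}P$. \qed

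\section*{Appendix: classical facts}

Facts (A1)--(A3) can be found in \cite[Chapters I--III]{Ga} and \cite[Chapter VII]{Zy}. Hardy spaces of $\Pi^+$ are understood as transplanted from the disc, so that the boundary measure is $\dd x/(1+x^2)$.

\begin{itemize}
\item[(A1)] If $h\in L^1(\R)$, then $\Phi_h(x+iy)=\Hi h_y(x)+ih_y(x)$ tends to $\Hi h(x)+ih(x)$ as $y\to0$, for a.e.\ $x$. A nonvanishing holomorphic function in $\Pi^+$ with bounded argument has finite nonzero boundary values a.e.
\item[(A2)] (M.~Riesz) For $1<\sigma<\infty$, the operator $\Hi$ is bounded on $L^\sigma(\R)$. The $H^\sigma$ norm of a holomorphic function $X$ is bounded in terms of $\sup|\Im X|$ and $|X(i)|$. (Zygmund) If $h$ has compact support and $|h|\log(1+|h|)$ is integrable, then $\Hi h$ is locally integrable, and $U_h'=-\Hi h$ in the sense of distributions.
\item[(A3)] Bounded harmonic functions, and functions in $H^\sigma$ with $\sigma>1$, are the Poisson integrals of their boundary values. If a bounded sequence in one of these spaces converges pointwise in $\Pi^+$, its boundary values converge weakly-*. A nonnegative harmonic function is at least the Poisson integral of its boundary values.
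\item[(A4)] (Frostman; see \cite[Theorem I.1.3]{ST}.) Let $G$ be bounded and lower semicontinuous on $I$. The weakly-* lower semicontinuous energy $-\frac12\int U_p\dd p+\int G\dd p$ has a unique minimizer among nonnegative measures on $I$ of mass $P$. For some constant $c$, this minimizer satisfies $U_p+c\ge G$ on $\supp p$, and $U_p+c\le G$ outside a set of zero capacity, hence a.e.
\end{itemize}

\begin{lemm}[Zygmund]\label{le:zyg}
Let $E$ be holomorphic and nonvanishing in $\Pi^+$, with a branch of $\arg E$ taking its values in an interval of length $\pi\delta$. If $\sigma>1$ and $\sigma\delta<1$, then $E=\Po[E]$ and $\Po[|E|^\sigma]\le|E|^\sigma/\cos(\pi\sigma\delta/2)$ in $\Pi^+$.
\end{lemm}

\pf{Proof} After a rotation, we may assume that $|\arg E|\le\pi\delta/2$. Then:
\[
\cos(\pi\sigma\delta/2)\,|E|^\sigma\le\Re(E^\sigma)\le|E|^\sigma.
\]
Thus $|E|^\sigma$ has a harmonic majorant, that is, $E\in H^\sigma$. Both claims follow from (A3). \qed

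\end{document}
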